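\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Interpolation for mixed boundary conditions]{A short proof of
interpolation and elliptic regularity for mixed boundary conditions}
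\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B70, 46E35, 35B65, 35J57}
\keywords{mixed boundary conditions, interpolation, maximal function, elliptic
regularity for equations and systems}

\begin{abstract}
We give an elementary proof of the interpolation theorem of Haller-Dintelmann,
Jonsson, Knees and Rehberg for Sobolev spaces with a Dirichlet condition on a
$(d-1)$-set. It consists of a pointwise estimate for one explicit integral
operator. Their isomorphism theorems for elliptic equations and systems then
follow from the Riesz--Thorin theorem and a Neumann series.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to prove by elementary means that the Sobolev spaces
$W^{1,p}_D(\Omega)$, $p \in {]1,\infty[}$, whose elements vanish on a part $D$
of the boundary of $\Omega \subset \R^d$, form an interpolation scale. The same
argument leads to $W^{1,p}$-regularity for divergence operators with mixed
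boundary conditions.

For Lipschitz domains with a Lipschitz interface between the two boundary parts,
the regularity result is due to Gr\"oger \cite{groeger}, compare also Meyers
\cite{meyers}, and interpolation was studied in \cite{ggkr}. Haller-Dintelmann,
Jonsson, Knees and Rehberg \cite{hjkr} obtained both results under only two
hypotheses: $D$ is a $(d-1)$-set, and the spaces $W^{1,p}_D(\Omega)$ have a
common extension operator. We work under these hypotheses.

The proofs of the interpolation theorem known to us follow one of two routes.
The first is taken in \cite{hjkr}, by Brewster, Mitrea, Mitrea and Mitrea
\cite{bmmm}, and by Bechtel and Egert \cite[Sec.~3]{be}. It obtains a projection
onto the functions with trace zero from the trace and extension theorems of
Jonsson and Wallin \cite{jw}, which involve Besov spaces on $D$ and a Whitney
decomposition. One must then show that functions with trace zero can be
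approximated by functions supported away from $D$. For this, \cite{hjkr} proves
a Lipschitz version of the extension theorem, \cite{bmmm} uses the
Hedberg--Wolff synthesis theorem, and \cite{be} uses a Sobolev embedding and
truncation. The second route is due to Auscher, Badr, Haller-Dintelmann and
Rehberg \cite{abhr}. It combines Hardy's inequality, taken from the theory of
uniformly fat sets, with a Calder\'on--Zygmund decomposition that respects the
boundary condition.

We keep from the first route the idea of subtracting an extension of the
boundary values, but we use the operator
\begin{equation} \label{e-intro}
 Ru(x) = u(x) - \frac{\int_D u(y)\, |x-y|^{-d-1} \dd \mathcal H_{d-1}(y)}
   {\int_D |x-y|^{-d-1} \dd \mathcal H_{d-1}(y)}
\end{equation}
and estimate it directly. Both $|\nabla Ru|$ and $|Ru|/\dist(\cdot,D)$ turn out
to be bounded pointwise by a maximal function of $\nabla u$. The first bound
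gives continuity on $W^{1,p}$, the second gives the approximation property, and
nothing else is needed. Thus the proof uses no trace theorem, Besov space,
capacity or decomposition into cubes, and it does not presuppose Hardy's
inequality. Apart from calculus, it relies on the Hardy--Littlewood maximal
theorem and on the known interpolation of the spaces $W^{1,p}(\R^d)$.

The ingredients have the following origins. The quotient in \eqref{e-intro} is a
continuous form of Shepard's inverse distance weighting \cite{shepard}. A power
of its denominator is the regularized distance of David, Feneuil and Mayboroda
\cite{dfm}. Lemma~\ref{l-osc} is a variant of the pointwise Hardy inequalities
of Haj{\l}asz \cite{hajlasz} and Kinnunen and Martio \cite{km}, see also
\cite{lehrbaeck}. The cut-off argument at the end of the proof is standard,
cf.\@ \cite[Thm.~3.6]{hjkr}. Our contribution is the observation that, with the
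choice \eqref{e-intro}, these ideas replace the machinery described above.

The note is organized as follows. Section~\ref{s-prelim} fixes the setting and
lists the classical results that we use. Section~\ref{s-interpol} contains the
interpolation theorem and its complete proof. In Sections~\ref{s-elliptic}
and~\ref{s-systems} we derive the isomorphism theorems of \cite{hjkr} for
equations and systems, without Sneiberg's theorem \cite{sneiberg}, on which
they rest there. Section~\ref{s-remarks} comments on the scope of the method.

\section{Notation and preliminaries} \label{s-prelim}

Throughout, $d \ge 2$ and functions are complex valued. We write $B(x,r)$ for an
open ball, $\fint$ for an average with respect to Lebesgue measure, $p'$ for the
conjugate exponent, and
\[ Mg(x) := \sup_{r>0} \fint_{B(x,r)} |g| \]
for the maximal function. The letter $c$ denotes positive constants that may
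depend on the geometry and on the exponents involved.

\begin{assu} \label{a-geom}
 $\Omega \subset \R^d$ is a bounded domain and $D \subset \partial\Omega$ is a
 closed \emph{$(d-1)$-set}. This means that the restriction $\rho$ of the
 Hausdorff measure $\mathcal H_{d-1}$ to $D$ satisfies
 \[ c^{-1} r^{d-1} \le \rho(B(y,r)) \le c\, r^{d-1}, \qquad y \in D,\
    r \in {]0,1[}. \]
\end{assu}

As $D$ is compact, $\rho$ is finite. Moreover, a ball that meets $D$ lies in a
ball of twice the radius with center in $D$. After a change of $c$ we therefore
have
\begin{align}
 \rho(B(z,r)) &\le c\, r^{d-1}, && z \in \R^d,\ r > 0, \label{e-upper} \\
 \rho(B(y,r)) &\ge c^{-1} r^{d-1}, && y \in D,\ 0 < r \le \diam\Omega.
   \label{e-lower}
\end{align}

\begin{definition}
 Let $\Lambda$ be $\Omega$ or $\R^d$, and let $p \in {]1,\infty[}$. We put
 \[ C^\infty_D(\Lambda) := \{ \psi|_\Lambda : \psi \in C^\infty(\R^d),\
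    \supp\psi \cap D = \emptyset \} \]
 and define $W^{1,p}_D(\Lambda)$ as the closure of $C^\infty_D(\Lambda) \cap
 W^{1,p}(\Lambda)$ in $W^{1,p}(\Lambda)$. The space of continuous antilinear
 forms on $W^{1,p'}_D(\Omega)$ is denoted by $W^{-1,p}_D(\Omega)$.
\end{definition}

We quote the following textbook results. Only the first two enter the proof of
the main theorem.

\begin{proposition} \label{p-classic}
 Let $p_0, p_1 \in {]1,\infty[}$, $\theta \in {]0,1[}$ and
 $\frac1p = \frac{1-\theta}{p_0} + \frac{\theta}{p_1}$.
 \begin{enumerate}
 \item \label{p-max} $\|Mg\|_{L^p(\R^d)} \le c \|g\|_{L^p(\R^d)}$ for all
   $g \in L^p(\R^d)$, see \cite[Ch.~I.1]{stein}.
 \item \label{p-whole} $[W^{1,p_0}(\R^d), W^{1,p_1}(\R^d)]_\theta =
   W^{1,p}(\R^d) = (W^{1,p_0}(\R^d), W^{1,p_1}(\R^d))_{\theta,p}$, see
   \cite[Ch.~2.4.2]{triebel}.
 \item \label{p-dual} If $(X_0,X_1)$ is a couple of reflexive Banach spaces and
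   $X_0 \cap X_1$ is dense in both, then $[X_0,X_1]_\theta' =
   [X_0',X_1']_\theta$, see \cite[Ch.~1.11.3]{triebel}.
 \item \label{p-mikhlin} The operator $S(f_0,\dots,f_d) := (1-\Delta)^{-1}
   \bigl(f_0 - \sum_{j=1}^d \partial_j f_j\bigr)$ maps $L^p(\R^d)^{d+1}$
   continuously into $W^{1,p}(\R^d)$. This is a case of Mikhlin's multiplier
   theorem, see \cite[Ch.~IV.3]{stein}.
 \item \label{p-RT} \textup{(Riesz--Thorin)} A linear operator that has norm
   $a_j$ between complex $L^{p_j}$-spaces, $j = 0,1$, has norm at most
   $a_0^{1-\theta} a_1^\theta$ between the corresponding $L^p$-spaces.
 \end{enumerate}
\end{proposition}

\section{Interpolation} \label{s-interpol}

Besides Assumption~\ref{a-geom} we need the extension property.

\begin{assu} \label{a-ext}
 There is a linear operator $\Ext$, independent of $p$, which satisfies
 $(\Ext v)|_\Omega = v$ and maps $W^{1,p}_D(\Omega)$ continuously into
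 $W^{1,p}_D(\R^d)$ for every $p \in {]1,\infty[}$.
\end{assu}

This is \cite[Assumption~3.1]{hjkr}, except that we ask nothing for $p = 1$.
Sufficient geometric conditions can be found in \cite[Sec.~4]{hjkr} and
\cite{bmmm}. The main theorem is \cite[Thm.~3.3]{hjkr}, which we state for an
arbitrary interpolation functor.

\begin{theorem} \label{t-main}
 Suppose that Assumptions~\ref{a-geom} and~\ref{a-ext} hold. Let $p_0, p_1 \in
 {]1,\infty[}$, let $\calF$ be an interpolation functor, and put
 \[ Y := \calF\bigl(W^{1,p_0}(\R^d), W^{1,p_1}(\R^d)\bigr), \qquad
    Y_D := Y \cap \bigl(W^{1,p_0}_D(\R^d) + W^{1,p_1}_D(\R^d)\bigr). \]
 Then
 \begin{equation} \label{e-functor}
  \calF\bigl(W^{1,p_0}_D(\Omega), W^{1,p_1}_D(\Omega)\bigr)
   = \{ u|_\Omega : u \in Y_D \},
 \end{equation}
 with a norm equivalent to $v \mapsto \inf\{\|u\|_Y : u \in Y_D,\ u|_\Omega =
 v\}$. For $\theta \in {]0,1[}$ and $\frac1p = \frac{1-\theta}{p_0} +
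 \frac{\theta}{p_1}$ one has, with equivalent norms,
 \begin{equation} \label{e-main}
  \bigl[W^{1,p_0}_D(\Omega), W^{1,p_1}_D(\Omega)\bigr]_\theta
  = W^{1,p}_D(\Omega)
  = \bigl(W^{1,p_0}_D(\Omega), W^{1,p_1}_D(\Omega)\bigr)_{\theta,p}.
 \end{equation}
\end{theorem}

As in \cite{hjkr}, the dual scale is covered at once.

\begin{corollary}
 In the situation of \eqref{e-main},
 \[ \bigl[W^{-1,p_0}_D(\Omega), W^{-1,p_1}_D(\Omega)\bigr]_\theta
    = W^{-1,p}_D(\Omega), \]
 and the same holds for the spaces of linear instead of antilinear forms.
\end{corollary}

\begin{proof}
 The spaces $W^{1,p_j'}_D(\Omega)$ are reflexive and contain
 $C^\infty_D(\Omega)$ densely. So \eqref{e-main} and
 Proposition~\ref{p-classic}\,\eqref{p-dual} give the claim for linear forms.
 Conjugating the argument of a form is a linear isometry, independent of $p$,
 from the linear onto the antilinear forms.
\end{proof}

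The proof of Theorem~\ref{t-main} is prepared by a lemma, which uses only the
upper bound \eqref{e-upper}.

\begin{lemma} \label{l-osc}
 Let $q \in {]1,\infty[}$. For $u \in C^\infty(\R^d)$ put
 $N := \bigl(M(|\nabla u|^q)\bigr)^{1/q}$. Then
 \[ \int_{B(x,r)} |u(x) - u(y)| \dd\rho(y) \le c\, r^d N(x), \qquad
    x \in \R^d,\ r > 0, \]
 with $c$ independent of $u$, $x$ and $r$.
\end{lemma}

\begin{proof}
 Let $B := B(x,r)$ and $u_B := \fint_B u$. For $y \in B$ and $t \in {]0,1[}$,
 the set $B_{y,t} := (1-t)y + tB$ is a ball of radius $tr$ contained in
 $B \cap B(y,2tr)$. Averaging the inequality
 $|u(y) - u(z)| \le 2r \int_0^1 |\nabla u((1-t)y + tz)| \dd t$ over $z \in B$
 gives
 \begin{equation} \label{e-ftc}
  |u(y) - u_B| \le 2r \int_0^1 a(y,t) \dd t, \qquad \text{where }
  a(y,t) := \fint_{B_{y,t}} |\nabla u|.
 \end{equation}
 Since $B_{x,t} = B(x,tr)$, the choice $y = x$ yields
 $|u(x) - u_B| \le 2r N(x)$. Next, by Jensen's inequality, Fubini's theorem and
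 \eqref{e-upper},
 \[ \int_B a(y,t)^q \dd\rho(y)
    \le \frac{c}{(tr)^d} \int_B |\nabla u(z)|^q \, \rho(B(z,2tr)) \dd z
    \le c\, t^{-1} r^{d-1} N(x)^q. \]
 As $\rho(B) \le c\, r^{d-1}$, H\"older's inequality turns this into
 $\int_B a(y,t) \dd\rho(y) \le c\, t^{-1/q} r^{d-1} N(x)$. Because $q > 1$, the
 right hand side is integrable over $t \in {]0,1[}$, so \eqref{e-ftc} gives
 $\int_B |u - u_B| \dd\rho \le c\, r^d N(x)$. It remains to add
 $\rho(B)\, |u(x) - u_B| \le c\, r^d N(x)$.
\end{proof}

We now show that \eqref{e-intro} is a left inverse of $\Ext$.

\begin{proposition} \label{p-R}
 Under Assumption~\ref{a-geom} there is a linear operator $R$, independent of
 $p$, such that for every $p \in {]1,\infty[}$
 \begin{enumerate}
 \item \label{R-i} $R$ maps $W^{1,p}(\R^d)$ continuously into
   $W^{1,p}_D(\Omega)$;
 \item \label{R-ii} $Ru = u|_\Omega$ for all $u \in W^{1,p}_D(\R^d)$.
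 \end{enumerate}
\end{proposition}

\begin{proof}
 If $D = \emptyset$, the restriction to $\Omega$ will do. Otherwise let
 $\delta := \dist(\cdot,D)$, so that $0 < \delta \le \diam\Omega$ on $\Omega$,
 and let $k(x,y) := |x-y|^{-d-1}$. Fix $1 < q < p$ and
 $u \in C^\infty(\R^d) \cap W^{1,p}(\R^d)$. For $x \notin D$ put
 \begin{equation} \label{e-R}
  m(x) := \int k(x,y) \dd\rho(y), \qquad
  Ru(x) := \frac{1}{m(x)} \int \bigl(u(x) - u(y)\bigr)\, k(x,y) \dd\rho(y).
 \end{equation}
 Both functions are smooth on $\R^d \setminus D$. Since
 $|\nabla_x k| \le (d+1) k/\delta$ for $y \in D$, we have
 \begin{equation} \label{e-gradm}
  |\nabla m| \le (d+1)\, m/\delta.
 \end{equation}
 If $y_0 \in D$ is nearest to $x$, then $|x-y| \le 2\delta(x)$ for
 $y \in B(y_0,\delta(x))$. Hence \eqref{e-lower} gives
 \begin{equation} \label{e-m}
  m \ge c^{-1} \delta^{-2} \qquad \text{wherever } 0 < \delta \le \diam\Omega.
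 \end{equation}

 \emph{Step 1: The estimate.} Writing
 $k(x,y) = (d+1) \int_{|x-y|}^\infty r^{-d-2} \dd r$, we get from
 Lemma~\ref{l-osc}
 \[ V(x) := \int |u(x) - u(y)|\, k(x,y) \dd\rho(y)
    \le c \int_{\delta(x)}^\infty r^{-d-2}\, r^d N(x) \dd r
    = c\, \frac{N(x)}{\delta(x)}. \]
 Clearly $|Ru| \le V/m$. Differentiation of the product $m\, Ru$ gives
 \[ m\, (\nabla Ru - \nabla u)
    = \int \bigl(u(x) - u(y)\bigr) \nabla_x k(x,y) \dd\rho(y) - Ru\, \nabla m, \]
 and the right hand side has modulus at most $2(d+1) V/\delta$. In view of
 \eqref{e-m},
 \[ \frac{|Ru|}{\delta} + |\nabla Ru - \nabla u|
    \le c\, \frac{V}{\delta m} \le c\, N \qquad \text{on } \Omega. \]
 By the maximal theorem with exponent $p/q$, and because $\delta$ is bounded on
 $\Omega$,
 \begin{equation} \label{e-bound}
  \|Ru/\delta\|_{L^p(\Omega)} + \|Ru\|_{W^{1,p}(\Omega)}
  \le c\, \|\nabla u\|_{L^p(\R^d)}.
 \end{equation}

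 \emph{Step 2: The boundary condition.} Take $\chi \in C^\infty_0(\R)$ equal to
 $1$ near $0$, and put $\chi_n := \chi(m/n)$. By \eqref{e-m}, $\chi_n$ vanishes
 near $D$, so $\chi_n Ru \in C^\infty_D(\Omega)$. At each point of $\Omega$ we
 have $\chi_n = 1$ and $\nabla\chi_n = 0$ for all large $n$. Moreover,
 $|\nabla \chi_n| \le (d+1) \sup_s |s\chi'(s)| / \delta$ by \eqref{e-gradm}.
 Thus \eqref{e-bound} and dominated convergence show that $\chi_n Ru \to Ru$ in
 $W^{1,p}(\Omega)$. Hence $Ru \in W^{1,p}_D(\Omega)$.

 \emph{Step 3: Density.} By Steps 1 and 2, $R$ extends continuously to an
 operator as in \eqref{R-i}. With a sequence of mollifiers $\phi_n$, the
 extension is given by $Ru = \lim_n R(\phi_n * u)$ in $L^1(\Omega)$. This rule
 is linear in $u$ and does not involve $p$. Finally, \eqref{R-ii} is evident
 from \eqref{e-R} for $u \in C^\infty_D(\R^d) \cap W^{1,p}(\R^d)$, and it
 follows in general by continuity.
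\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
 This is the usual retraction argument. Let $X$ be the left hand side of
 \eqref{e-functor}. By interpolation, $\Ext : X \to Y$ and $R : Y \to X$ are
 continuous. Every $v \in X$ is the restriction of $\Ext v \in Y_D$, and every
 $u \in Y_D$ satisfies $u|_\Omega = Ru \in X$. This proves \eqref{e-functor}
 and the equivalence of the norms.

 For the two functors in \eqref{e-main} we have $Y = W^{1,p}(\R^d)$ by
 Proposition~\ref{p-classic}\,\eqref{p-whole}. So $\Ext$ maps both $X$ and
 $W^{1,p}_D(\Omega)$ continuously into $Y$, and $R$ maps $Y$ continuously into
 both. As $R\,\Ext v = v$, each of the two spaces embeds continuously into the
 other.
\end{proof}

\begin{rem} \label{r-weak}
 The identity $R\,\Ext = 1$, and with it \eqref{e-main}, remains valid if
 $\Ext$ is only known to map $W^{1,p}_D(\Omega)$ continuously into
 $W^{1,p}(\R^d)$ for all $p \in {]1,\infty[}$. The argument is that of
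 \cite[Lemma~4.9]{hjkr}, where it is credited to M.~Egert. For
 $v \in C^\infty_D(\Omega)$ the function $u := \Ext v \in W^{1,d+1}(\R^d)$ is
 continuous, and so it vanishes on $D \subset \overline\Omega$. Since
 $\phi_n * u \to u$ locally uniformly, \eqref{e-R} gives $Ru = v$. Now use the
 density of $C^\infty_D(\Omega)$.
\end{rem}

\section{Elliptic regularity} \label{s-elliptic}

We turn to the second main result of \cite{hjkr}, which is Theorem~5.6 there.

\begin{assu} \label{a-coeff}
 The function $\mu : \Omega \to \C^{d \times d}$ is measurable, and there are
 constants $\mu_\bullet, \mu^\bullet > 0$ such that
 $|\mu(x)\xi| \le \mu^\bullet |\xi|$ and
 $\operatorname{Re}(\mu(x)\xi \cdot \overline\xi) \ge \mu_\bullet |\xi|^2$ for
 all $\xi \in \C^d$ and almost all $x \in \Omega$.
\end{assu}

The operator $\calA = -\nabla \cdot \mu\nabla + 1 : W^{1,p}_D(\Omega) \to
W^{-1,p}_D(\Omega)$ is defined by
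\[ \langle \calA v, w \rangle := \int_\Omega
   \bigl( \mu\nabla v \cdot \nabla\overline w + v \overline w \bigr) \dd x,
   \qquad w \in W^{1,p'}_D(\Omega). \]

\begin{theorem} \label{t-iso}
 Suppose that Assumptions~\ref{a-geom}, \ref{a-ext} and~\ref{a-coeff} hold.
 Then there are an open interval $I \ni 2$ and a constant $C$ such that, for
 every $p \in I$, the operator $\calA : W^{1,p}_D(\Omega) \to
 W^{-1,p}_D(\Omega)$ is a topological isomorphism with $\|\calA^{-1}\| \le C$.
 Both $I$ and $C$ depend on $\mu$ only through $\mu_\bullet$ and $\mu^\bullet$.
\end{theorem}

We transfer $\calA$ to a coercive operator on a Lebesgue space, where the
contraction argument of \cite{meyers} and \cite{groeger} applies. The passage
from a non-orthogonal projection to an operator that is invertible on the whole
space is in the spirit of Kerzman and Stein \cite{ks}.

\begin{proof}
 Let $\bbL^p := L^p(\R^d \times \{0,\dots,d\}) = L^p(\R^d)^{d+1}$. We regard it
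 as the antidual of $\bbL^{p'}$ under the pairing $(f,h) = \int f \cdot
 \overline h$. With $S$ from Proposition~\ref{p-classic}\,\eqref{p-mikhlin},
 consider the continuous operators
 \[ J : W^{1,p}_D(\Omega) \to \bbL^p, \quad Jv := (\Ext v, \nabla\Ext v),
    \qquad K := RS : \bbL^p \to W^{1,p}_D(\Omega). \]
 Since $S(u,\nabla u) = u$, we have $KJ = 1$. Hence $Q := 1 - JK$ satisfies
 $QJ = 0$. Let $J^*$, $K^*$, $Q^*$ be the adjoints of these operators for the
 exponent $p'$, and define
 \[ T := K^* \calA K + Q^* Q : \bbL^p \to \bbL^p. \]
 The operator $T$ is bounded for every $p \in {]1,\infty[}$. It does not depend
 on $p$, because $(Tf,h) = \langle \calA Kf, Kh \rangle + (Qf,Qh)$. Moreover,
 \[ TJ = K^*\calA, \qquad J^* T = \calA K, \qquad J^*K^* = 1. \]
 Consequently, if $T$ is invertible on $\bbL^p$, then $K T^{-1} K^*$ is a
 two-sided inverse of $\calA$.

 For $f \in \bbL^2$, ellipticity and the identity $f = JKf + Qf$ give
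 \[ \operatorname{Re}(Tf,f) \ge \min\{\mu_\bullet,1\}\,
    \|Kf\|_{W^{1,2}(\Omega)}^2 + \|Qf\|_{\bbL^2}^2
    \ge \gamma \|f\|_{\bbL^2}^2 \]
 with some $\gamma > 0$. Let $b > \gamma$ bound the norms of $T$ on
 $\bbL^{4/3}$, $\bbL^2$ and $\bbL^4$. The numbers $\gamma$ and $b$ can be chosen
 to depend on $\mu$ only through $\mu_\bullet$ and $\mu^\bullet$. For
 $\tau := \gamma/b^2$, expanding the square shows that $1 - \tau T$ has norm at
 most $\alpha := (1 - \gamma^2/b^2)^{1/2} < 1$ on $\bbL^2$. On $\bbL^{4/3}$ and
 $\bbL^4$ its norm is at most $1 + \tau b \le 2$. By the Riesz--Thorin theorem,
 \[ \|1 - \tau T\|_{\bbL^p \to \bbL^p} \le \alpha^{1-\theta}\, 2^\theta,
    \qquad \theta := |2 - 4/p|, \quad p \in [4/3,4]. \]
 The right hand side is less than $(1+\alpha)/2$ for all $p$ in an open interval
 $I \subset [4/3,4]$ around $2$. For these $p$, the Neumann series shows that
 $T$ is invertible with $\|T^{-1}\| \le 2\tau/(1-\alpha)$. Finally, the norms of
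 $K$ and $K^*$ are bounded uniformly in $p \in [4/3,4]$, by the Riesz--Thorin
 theorem applied to $f \mapsto (Kf, \nabla Kf)$.
\end{proof}

\section{The case of systems} \label{s-systems}

Let $\Omega$ be a bounded domain and let $D_1, \dots, D_n \subset
\partial\Omega$ be closed $(d-1)$-sets. As in \cite[Sec.~6]{hjkr}, suppose that
Assumption~\ref{a-ext} holds for $D := \bigcap_i D_i$, which need not be a
$(d-1)$-set. Put $\bbW^{1,p} := \prod_{i=1}^n W^{1,p}_{D_i}(\Omega)$, and let
$\bbW^{-1,p}$ be the antidual of $\bbW^{1,p'}$. For a bounded, measurable
function $\bbA$ on $\Omega$ with values in the linear maps of
$\C^n \times \C^{n \times d}$, define $\calA : \bbW^{1,p} \to \bbW^{-1,p}$ by
\[ \langle \calA v, w \rangle := \int_\Omega \bbA\, (v,\nabla v) \cdot
   \overline{(w,\nabla w)} \dd x. \]

\begin{theorem} \label{t-systems}
 Assume that $\operatorname{Re} \langle \calA v, v \rangle \ge \kappa
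 \|v\|_{\bbW^{1,2}}^2$ for some $\kappa > 0$ and all $v \in \bbW^{1,2}$. Then
 the conclusion of Theorem~\ref{t-iso} holds for $\calA : \bbW^{1,p} \to
 \bbW^{-1,p}$, with $I$ and $C$ depending on $\bbA$ only through $\kappa$ and an
 upper bound for $\|\bbA\|_{L^\infty}$.
\end{theorem}

\begin{proof}
 Let $R_i$ be the operator of Proposition~\ref{p-R} for $D_i$. Since
 $W^{1,p}_{D_i}(\Omega) \subset W^{1,p}_D(\Omega)$, Remark~\ref{r-weak} shows
 that $R_i\,\Ext = 1$ on $W^{1,p}_{D_i}(\Omega)$. Define $J$ and $K$ component
 by component, so that again $KJ = 1$. The proof of Theorem~\ref{t-iso} now
 applies with $\kappa$ in place of $\min\{\mu_\bullet,1\}$, because it used only
 the boundedness of $\calA$ for each $p$ and its coercivity for $p = 2$.
\end{proof}

\begin{rem}
 In \cite[Thm.~6.3]{hjkr} the uniformity in $\bbA$ is proved for symmetric
 operators. That symmetry is not needed can also be seen from the quantitative
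 form of Sneiberg's theorem in \cite{abes}.
\end{rem}

\section{Concluding remarks} \label{s-remarks}

\begin{rem}
 \begin{enumerate}
 \item The proof carries over to $l$-sets $D$ with $0 < l < d$, that is, with
   $l$ in place of $d-1$ in Assumption~\ref{a-geom}. One takes
   $k(x,y) = |x-y|^{-l-2}$. In Lemma~\ref{l-osc} the factor $t^{-1/q}$ becomes
   $t^{-(d-l)/q}$, so that one needs $q > \max\{1,d-l\}$, and the bound becomes
   $c\, r^{l+1} N(x)$. The estimates \eqref{e-m} and \eqref{e-bound} keep their
   form. Hence Theorem~\ref{t-main} holds for $p_0, p_1 > \max\{1,d-l\}$, which
   is the range found in \cite{bmmm}.
 \item The papers cited in the introduction contain further results that we do
   not reprove, such as the endpoints $p = 1$ and $p = \infty$ \cite{abhr},
   spaces of higher order \cite{bmmm} and spaces of fractional order \cite{be}.
   Nor do we revisit the construction of $\Ext$ or the generation of analytic
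   semigroups in \cite{hjkr}.
 \end{enumerate}
\end{rem}

\end{document}
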